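\documentclass{amsart}
\usepackage{amssymb}
\title[A reversible Dyson minor process]{A reversible Dyson minor process
for every $\beta>0$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\begin{document}

\begin{abstract}
For every $\beta>0$ we construct a diffusion on Gelfand--Tsetlin patterns
which is reversible for the Gaussian $\beta$-corners measure and whose levels
are Dyson processes. It extends the two-level diffusion of Adler, Nordenstam
and van Moerbeke to any number of levels. For $\beta=1,2,4$ it has the same
two-point laws as the minors of Dyson's matrix process. We find its spectral
gap and show that its fluctuations converge, for every $\beta$, to Borodin's
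three-dimensional Gaussian field.
\end{abstract}
\maketitle

\section{Introduction}

Dyson \cite{Dy} studied the stationary solution of $dH=dB-\frac12H\,dt$, where
$B$ is a standard Brownian motion, for the norm $(\operatorname{tr}H^2)^{1/2}$,
on real, complex or quaternion self-adjoint matrices ($\beta=1,2,4$). In size
$n$ the eigenvalues $x_1\le\dots\le x_n$ form a diffusion with generator
$$L_n=\frac12\sum_{i=1}^n\partial_i^2+\sum_{i=1}^nb_i(x)\,\partial_i,\qquad
b_i(x)=\frac\beta2\sum_{j\ne i}\frac1{x_i-x_j}-\frac{x_i}2 .$$
This Dyson process exists for every $\beta>0$ \cite{CL}. It is reversible for
the probability measure $\mu_n$ proportional to
$\Delta(x)^\beta e^{-|x|^2/2}dx$, where $\Delta(x)=\prod_{i<j}(x_j-x_i)$.
We write $T^n_t$ for its semigroup.

Let $x^n$ be the spectrum of the top left $n\times n$ corner $H_n$ of an
$N\times N$ matrix $H$. Then $(x^1,\dots,x^N)$ lies in the cone
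$$\G_N=\{x^{n+1}_i\le x^n_i\le x^{n+1}_{i+1}\}\subset\R^d,\qquad d=N(N+1)/2,$$
of Gelfand--Tsetlin patterns. Its evolution in time is called the minor
process. Its law at a fixed time also makes sense for every $\beta>0$
\cite{Ne,FR,GS}. It is the corners measure $\mu$, with density proportional to
\begin{equation}\label{mu}
\Delta(x^N)\,e^{-|x^N|^2/2}\prod_{n=1}^{N-1}\Bigl(\Delta(x^n)^{2-\beta}
\prod_{i,j}|x^{n+1}_i-x^n_j|^{\beta/2-1}\Bigr).
\end{equation}

We consider the problem of extending the joint dynamics of all the levels to
general $\beta$, where there is no matrix $H$. Adler, Nordenstam and van
Moerbeke \cite{ANvM} proved that two consecutive levels of the minor process
form a diffusion. They also proved that three consecutive levels are not
Markov for $\beta=2,4$. So an equation for many levels cannot be obtained
simply by letting $\beta$ vary in a known one. We show that there is
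nevertheless an explicit $\mu$-reversible diffusion on $\G_N$ in which every
pair of consecutive levels follows their diffusion. For $\beta=1,2,4$ its
coefficients are those of the minor process, averaged given the pattern. It is
not the minor process itself, but the two have the same law at any two points
$(n,t)$ and $(m,t')$, and the same global fluctuations.\medskip

The multilevel dynamics known so far are of another kind. Warren's process
\cite{Wa} and its extension by Gorin and Shkolnikov \cite{GS} drive different
levels by independent Brownian motions, whereas consecutive minors have
correlated noise. These dynamics are related to the minor process along
space-like paths (see \cite{FF}, and \cite{RS} for the underlying intertwining
relation). The joint fluctuations of the minor process in level and time were
found by Borodin \cite{Bo} for matrix ensembles. For general $\beta$ there are
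results for one level \cite{Is} and for one time \cite{BG}. As far as we know,
no diffusion on patterns producing Borodin's field was available for general
$\beta$.\medskip

In what follows $\beta>0$ is fixed and $\theta=\beta/2$. We put
$\partial^n_i=\partial/\partial x^n_i$ and $b^n_i=b_i(x^n)$, and $\cA$ is the
algebra of polynomials on $\R^d$ that are symmetric within each level.

\section{A diffusion on Gelfand--Tsetlin patterns}

Put $P_n(z)=\prod_i(z-x^n_i)$. At an interior point of $\G_N$ we have the two
partial fraction decompositions
\begin{equation}\label{pf}
\frac{P_{n+1}(z)}{P_n(z)}=z-a^n-\sum_{j=1}^n\frac{w^n_j}{z-x^n_j},\qquad
\frac{P_n(z)}{P_{n+1}(z)}=\sum_{i=1}^{n+1}\frac{\rho^n_i}{z-x^{n+1}_i},
\end{equation}
where $w^n_j>0$, $\rho^n_i>0$ and $\sum_i\rho^n_i=1$. Define the
$(n+1)\times n$ matrix $M^n$ by
$$M^n_{ij}=\frac{\rho^n_i\,w^n_j}{(x^{n+1}_i-x^n_j)^2},$$
and set
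$$C^{nn}=I,\qquad C^{nm}=M^{n-1}\cdots M^m,\qquad C^{mn}=(C^{nm})^{\top}
\qquad(n>m).$$
Such products occur at $\beta=\infty$ in the work of Gorin and Kleptsyn
\cite{GK}. Our operator and its Dirichlet form are
\begin{gather*}
L=\frac12\sum_{n,m,i,j}C^{nm}_{ij}\,\partial^n_i\partial^m_j
+\sum_{n,i}b^n_i\,\partial^n_i,\\
\Gamma(f,g)=\sum_{n,m,i,j}C^{nm}_{ij}\,\partial^n_if\,\partial^m_jg,\qquad
\cE(f,g)=\frac12\int\Gamma(f,g)\,d\mu .
\end{gather*}

\begin{thm}
The form $\cE$ on $C_c^\infty(\R^d)$ is nonnegative and closable in
$L^2(\mu)$. Its closure is the Dirichlet form of a stationary reversible
diffusion $X=(X^1,\dots,X^N)$ on $\G_N$, whose generator equals $L$ on $\cA$.
Moreover:

{\rm(i)} For $n<N$, the process $(X^1,\dots,X^n)$ is Markov in the filtration
of $X$, and it is the diffusion so defined on $\G_n$.

{\rm(ii)} Each $X^n$ and each pair $(X^n,X^{n+1})$ is Markov in the filtration
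of $X$, and $X^n$ is the Dyson process.

{\rm(iii)} The spectral gap is $1/2$ for all $N$ and $\beta$. If $\beta\ge1$,
then also $\operatorname{Ent}_\mu(f^2)\le2\int\Gamma(f,f)\,d\mu$.
\end{thm}

To compare $X$ with the minor process, let $\Lambda^n_m$ be the conditional law
of $x^m$ given $x^n$ under $\mu$, for $m\le n$. Call a family
$(n_1,t_1),\dots,(n_r,t_r)$ with $t_1\le\dots\le t_r$ \emph{monotone} if the
sequence $n_1,\dots,n_r$ is nonincreasing or nondecreasing. Any two points
form a monotone family.

\begin{thm}
{\rm(i)} If $t_1\le\dots\le t_r$ and $n_1\ge\dots\ge n_r$, then
$(X^{n_j}(t_j))_j$ is a Markov chain with initial law $\mu_{n_1}$ and
transition kernels $T^{n_j}_{t_{j+1}-t_j}\Lambda^{n_j}_{n_{j+1}}$.

{\rm(ii)} Let $\beta=1,2$ or $4$. Then $X$ and the minor process have the same
law on every monotone family. Each pair $(X^n,X^{n+1})$ has, as a process, the
law of the corresponding pair of minors. In the minor process, the conditional
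expectation of $d\langle x^n_i,x^m_j\rangle/dt$ given the current pattern is
$C^{nm}_{ij}$.
\end{thm}

On the global scale the restriction to monotone families disappears. Let
$\tau_k$ be the polynomial with $\tau_k(2\cos\varphi)=\cos k\varphi$, and put
$$u^n_i=\frac{x^n_i}{\sqrt{\theta n}},\qquad
Y^n_k=\sum_{i=1}^n\tau_k(u^n_i)-\int\sum_{i=1}^n\tau_k(u^n_i)\,d\mu .$$

\begin{thm}
As $N\to\infty$, the variables $Y^{\lfloor sN\rfloor}_k(X(t))$, indexed by
$k\ge1$, $0<s\le1$ and $t\in\R$, converge in finite-dimensional distributions
to a centred Gaussian family $Z_k(s,t)$ with
$$\E\,Z_k(s,t)Z_l(s',t')=\delta_{kl}\,\frac{k}{2\beta}
\Bigl(\frac{s'}{s}\Bigr)^{k/2}e^{-k|t-t'|/2}\qquad(s'\le s).$$
\end{thm}

This is the covariance of \cite{Bo} for Ornstein--Uhlenbeck entries.

\section{Proof of Theorem 1}

When a single pair of levels is concerned, we write $y=x^n$, $x=x^{n+1}$ and
$S=P_{n+1}/P_n$, and omit the index $n$ from $a,w,\rho,M$.

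\begin{lem}
Regard $x$ as a function of $(y,a,w)$, or $y$ as a function of $(x,\rho)$, by
means of \eqref{pf}. Then
\begin{gather}
\frac{\partial x_i}{\partial y_j}\Big|_{a,w}=M_{ij}
=\frac{\partial y_j}{\partial x_i}\Big|_{\rho},\qquad
\frac{\partial x_i}{\partial a}=\rho_i,\qquad
\frac{\partial x_i}{\partial w_j}=\frac{\rho_i}{x_i-y_j},\label{der}\\
\sum_i\frac{M_{ij}}{z-x_i}=\frac1{z-y_j}+\frac{w_j}{(z-y_j)^2S(z)}.\label{res}
\end{gather}
The column sums of $M$ are $1$ and its row sums are $1-\rho_i$. For
$\eta\in\R^{n+1}$,
\begin{equation}\label{ineq}
|\eta|^2-|M^{\top}\eta|^2\ge\Bigl(\eta\cdot\frac{\partial x}{\partial a}\Bigr)^2
+2\sum_jw_j\Bigl(\eta\cdot\frac{\partial x}{\partial w_j}\Bigr)^2 .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{pf} we have $S'(x_i)=1/\rho_i$ and $(1/S)'(y_j)=-1/w_j$.
Differentiating $S(x_i)=0$ and $(1/S)(y_j)=0$ gives \eqref{der}.

The right side of \eqref{res} is regular at $y_j$, has residue $M_{ij}$ at
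$x_i$, and vanishes at infinity. This proves \eqref{res}. The coefficient of
$z^{-1}$ gives the column sums.

The divided difference of $S$ at $x_i,x_{i'}$ is
$$1+\sum_j\frac{w_j}{(x_i-y_j)(x_{i'}-y_j)}=\frac{\delta_{ii'}}{\rho_i}.$$
The case $i=i'$ gives the row sums. Now square this identity, multiply by
$\rho_i\rho_{i'}\eta_i\eta_{i'}$ and sum over $i,i'$. We obtain
$$|\eta|^2=\Bigl(\sum_i\rho_i\eta_i\Bigr)^2
+2\sum_jw_j\Bigl(\sum_i\frac{\rho_i\eta_i}{x_i-y_j}\Bigr)^2
+\sum_{j,l}w_jw_l\Bigl(\sum_i\frac{\rho_i\eta_i}{(x_i-y_j)(x_i-y_l)}\Bigr)^2 .$$
In the last sum the terms with $j=l$ add up to $|M^{\top}\eta|^2$, and the
others are nonnegative. This is \eqref{ineq}.
\end{proof}

In particular all entries of $C^{nm}$ lie in $[0,1]$.

\begin{lem}
For each $1\le n\le N$ the variables
$$\mathcal C_n=\bigl(\rho^1,\dots,\rho^{n-1};\ x^n;\
a^n,w^n,\dots,a^{N-1},w^{N-1}\bigr)$$
are smooth coordinates on the interior of $\G_N$. Under $\mu$ they are
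independent: $x^n$ has law $\mu_n$, each $\rho^m$ is
Dirichlet$(\theta,\dots,\theta)$, each $a^m$ is standard normal, and the
$w^m_j$ are independent Gamma$(\theta)$ variables. In these coordinates the
derivative with respect to $x^n_i$ is
$$D^n_i=\sum_{m,j}C^{nm}_{ij}\,\partial^m_j .$$
\end{lem}

\begin{proof}
The changes of variables are classical \cite{An,FR}. For fixed $y$, the map
$x\mapsto(a,w)$ is a diffeomorphism onto $\R\times\R_{>0}^n$ with Jacobian
$\Delta(x)/\Delta(y)$. For fixed $x$, the map $y\mapsto\rho$ is a
diffeomorphism onto the open simplex with Jacobian $\Delta(y)/\Delta(x)$. Both
Jacobians are Cauchy determinants. With $R=\prod_{i,j}|x_i-y_j|$, \eqref{pf}
gives
$$\prod_jw_j=\frac{R}{\Delta(y)^2},\qquad\prod_i\rho_i=\frac R{\Delta(x)^2},
\qquad|x|^2=|y|^2+a^2+2\sum_jw_j .$$
Under the stated laws, the density of $x$ given $y$ for a step above level $n$,
and that of $y$ given $x$ for a step below level $n$, are therefore
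proportional to
$$\Delta(x)\Delta(y)^{1-2\theta}R^{\theta-1}e^{-(|x|^2-|y|^2)/2}
\qquad\text{and}\qquad\Delta(y)\Delta(x)^{1-2\theta}R^{\theta-1}.$$
Their product with $\mu_n$ is \eqref{mu}. The formula for $D^n_i$ follows from
the chain rule and the first two equalities in \eqref{der}.
\end{proof}

The equality of those two Jacobian matrices in \eqref{der} is what makes the
array $(D^n_ix^m_j)$ symmetric. We next check that it is positive.

\begin{lem}
In the coordinates $\mathcal C_1$, with $a^0=x^1_1$, we have
$$\Gamma(f,f)\ge\sum_{n=0}^{N-1}\Bigl(\frac{\partial f}{\partial a^n}\Bigr)^2
+2\sum_{n=1}^{N-1}\sum_{j=1}^n
w^n_j\Bigl(\frac{\partial f}{\partial w^n_j}\Bigr)^2 .$$
\end{lem}

\begin{proof}
Let $\xi^n=(\partial^n_if)_i$. Define $\eta^N=\xi^N$ and
$\eta^n=\xi^n+(M^n)^{\top}\eta^{n+1}$. Then
\begin{align*}
\Gamma(f,f)&=\sum_{n=1}^N|\xi^n|^2
+2\sum_{n=1}^{N-1}\xi^n\cdot(M^n)^{\top}\eta^{n+1}\\
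&=|\eta^1|^2+\sum_{n=1}^{N-1}
\bigl(|\eta^{n+1}|^2-|(M^n)^{\top}\eta^{n+1}|^2\bigr).
\end{align*}
By the chain rule, $\partial f/\partial a^0=\eta^1$, and
$\partial f/\partial v=\eta^{n+1}\cdot\partial x^{n+1}/\partial v$ when $v$ is
$a^n$ or $w^n_j$. Now apply \eqref{ineq}.
\end{proof}

\begin{lem}
For $f\in\cA$ and $g\in C_c^\infty(\R^d)$ we have $Lf\in L^2(\mu)$ and
$\cE(f,g)=-\int g\,Lf\,d\mu$.
\end{lem}

\begin{proof}
The matrices $C^{nm}$ are bounded, and $\sum_ib^n_i\partial^n_if$ is a
polynomial because $f$ is symmetric. Hence $Lf\in L^2(\mu)$.

Put $h=g\,\partial^n_if$. Both $h$ and $D^n_ih$ are bounded. In the coordinates
$\mathcal C_n$, the density of $\mu$ depends on $x^n$ only through
$\Delta(x^n)^\beta e^{-|x^n|^2/2}$. This factor vanishes when $x^n_i$ meets a
neighbour. Its logarithmic derivative is $2b^n_i$, which is $\mu$-integrable
since $\beta>0$. Integration by parts in $x^n_i$ gives
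$$\int\Bigl(\tfrac12D^n_i(g\,\partial^n_if)+b^n_i\,g\,\partial^n_if\Bigr)d\mu=0 .$$
Summed over $n$ and $i$, the integrand is $\frac12\Gamma(f,g)+g\,Lf$.
\end{proof}

Let $\cA_n$ and $\cA_{n,n+1}$ consist of the elements of $\cA$ that depend only
on $x^n$, and only on $(x^n,x^{n+1})$, respectively.

\begin{lem}
$L$ preserves $\cA_n$ and $\cA_{n,n+1}$ and does not raise degrees there. On
$\cA_n$ it equals $L_n$.
\end{lem}

\begin{proof}
The statements on $\cA_n$ are clear. Since $L(fg)=fLg+gLf+\Gamma(f,g)$, it
remains to treat
$$\Gamma\Bigl(\sum_ix_i^k,\sum_jy_j^l\Bigr)
=kl\sum_{i,j}x_i^{k-1}M_{ij}\,y_j^{l-1}.$$
Expand \eqref{res} at infinity. This shows that the last sum is a polynomial in
the coefficients of $1/S$, the power sums of $y$, and the sums
$\sum_jw_jy_j^p$. The latter are, up to sign, coefficients of $S$. All of these
belong to $\cA_{n,n+1}$. The sum is homogeneous of degree $k+l-2$.
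\end{proof}

We can now prove Theorem 1.

\emph{Existence.} In the interior of $\G_N$ the density of $\mu$ is smooth and
positive, and the coefficient matrix of $\Gamma$ is smooth and, by Lemma 3,
positive definite. If $f_j\to0$ in $L^2(\mu)$ and $(f_j)$ is $\cE$-Cauchy, then
$\nabla f_j$ converges in $L^2_{\rm loc}$ of the interior, necessarily to $0$.
Fatou's lemma then gives $\cE(f_j,f_j)\to0$. Thus $\cE$ is closable. Its
closure $(\cE,\mathcal F)$ is a regular, strongly local Dirichlet form on
$\G_N$.

The coefficients of $\Gamma$ are bounded and $\mu$ has Gaussian tails. By
truncation and mollification, $\mathcal F$ contains all polynomials and all
bounded Lipschitz functions. In particular $1\in\mathcal F$ and $\cE(1,1)=0$.
By \cite[Theorems 7.2.1 and 7.2.2]{FOT}, such a form is associated with a
conservative $\mu$-symmetric diffusion. We let $X(t)$, $t\in\R$, be its
stationary version and $T_t$ its semigroup. By Lemma 4, $\cA$ lies in the
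domain of the generator, which equals $L$ there.

\emph{Part} (i). It suffices to take $n=N-1$. Let a prime mark the objects on
$\G_{N-1}$. Since $\Gamma(f,f)=\Gamma'(f,f)$ for $f$ independent of $x^N$, we
have $\mathcal F'\subset\mathcal F$ isometrically. Let $\Pi$ be integration
over $(a^{N-1},w^{N-1})$. By Lemma 2, it is the conditional expectation given
the first $N-1$ levels, and it commutes with $D^m_i$ for $m<N$.

For $g\in C_c^\infty(\R^d)$ the function $\Pi g$ is bounded and Lipschitz,
because $M^{N-1}$ is bounded. Hence $\Pi g\in\mathcal F'$. The formula
$\Gamma(f,g)=\sum\partial^m_if\,D^m_ig$ gives
$$\cE(f,g)=\cE'(f,\Pi g),$$
first for smooth compactly supported $f$ on $\G_{N-1}$, and then for all
$f\in\mathcal F'$. So the generator of $\cE$ extends that of $\cE'$, and
$T_t=T'_t$ on $L^2(\mu')$.

\emph{Part} (ii). By Lemma 5, $\cA_n$ and $\cA_{n,n+1}$ are unions of
finite-dimensional $L$-invariant spaces, on which $T_t=e^{tL}$. Because of the
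Gaussian tails, these algebras are dense in the square integrable functions of
$x^n$ and of $(x^n,x^{n+1})$, respectively. Hence $T_t$ preserves these two
spaces, and on the first it equals $T^n_t$.

\emph{Part} (iii). We use the following standard facts \cite{BGL}. The normal
law satisfies $\operatorname{Var}f\le\E f'(a)^2$. The Gamma$(\theta)$ law
satisfies $\operatorname{Var}f\le\E\,wf'(w)^2$. By tensorization and Lemmas 2
and 3, $\operatorname{Var}_\mu f\le2\cE(f,f)$. Equality holds for $f=x^1_1$.

If $\beta\ge1$, the variable $r=\sqrt{2w}$ has density proportional to
$r^{\beta-1}e^{-r^2/2}$, which is more log-concave than the normal density. So
it satisfies the Gaussian logarithmic Sobolev inequality. Since
$(\partial_rf)^2=2w(\partial_wf)^2$, tensorization and Lemma 3 give the last
assertion.\qed

\section{Proof of Theorem 2}

(i) Let $f_j$ be a bounded function of $x^{n_j}$, and put
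$\delta_j=t_{j+1}-t_j$. Then
$$\E\prod_jf_j(X^{n_j}(t_j))=\int f_1\,T_{\delta_1}F\,d\mu,\qquad
F=f_2\,T_{\delta_2}\bigl(f_3\,T_{\delta_3}(\cdots)\bigr).$$
By Theorem 1(i), $F$ depends only on $x^1,\dots,x^{n_2}$. By reversibility and
Theorem 1(ii), the integral equals $\int(T^{n_1}_{\delta_1}f_1)F\,d\mu$. The
levels form a Markov chain under $\mu$, so we may replace
$T^{n_1}_{\delta_1}f_1$ by its conditional expectation $\tilde f_1$ given
$x^{n_2}$. The result is the same expectation for the last $r-1$ points, with
$\tilde f_1f_2$ in place of $f_2$. For any bounded function $g$ of $x^{n_2}$,
$$\int\tilde f_1\,g\,d\mu_{n_2}
=\int f_1\,T^{n_1}_{\delta_1}\Lambda^{n_1}_{n_2}g\,d\mu_{n_1}.$$
The assertion follows by induction on $r$.\medskip

(ii) The matrix process is reversible. Its semigroup preserves the functions of
each corner $H_n$, and it acts on functions of $x^n$ as $T^n_t$. By conjugation
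invariance, the conditional expectation of a function of $x^{n_1}$ given
$H_{n_2}$ depends only on $x^{n_2}$. So the proof of (i) applies to the minor
process too. Nondecreasing families follow by time reversal of both processes.

Let $e^n_i$ be unit eigenvectors of $H_n$, extended by zeros. First order
perturbation theory gives
$$d\langle x^n_i,x^m_j\rangle=|(e^n_i)^*e^m_j|^2\,dt .$$
Let $c_1,\dots,c_n$ be the components, in the basis $(e^n_l)$, of the part of
the last column of $H_{n+1}$ above the diagonal. Then $w^n_l=|c_l|^2$, and $a^n$
is the last diagonal entry. Thus $(a^r,w^r)_{r\ge n}$ is independent of $H_n$.
If the last coordinate of $e^{n+1}_i$ is taken positive, then
$$(e^n_l)^*e^{n+1}_i=\frac{\sqrt{\rho^n_i}\;c_l}{x^{n+1}_i-x^n_l},$$
whose squared modulus is $M^n_{il}$.

By It\^o's formula, the matrix generator therefore acts as $L$ on
$\cA_{n,n+1}$. As in the proof of Theorem 1(ii), this determines the semigroup
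of the pair, so the two pair processes have the same law.

Finally, given $H_n$ and the whole pattern, the law of $(c_l)$ is invariant
under independent sign changes. For $m\le n$, expand $e^m_j$ in the basis
$(e^n_l)$. The cross terms in $|(e^{n+1}_i)^*e^m_j|^2$ have conditional mean
zero, and the remaining terms are $\sum_lM^n_{il}|(e^n_l)^*e^m_j|^2$. Induction
on $n$ gives the last assertion.\qed

\section{Proof of Theorem 3}

Let $\sigma$ be the semicircle law on $[-2,2]$, and put
$\nu_n=\frac1n\sum_i\delta_{u^n_i}$. We use two standard consequences of the
tridiagonal model \cite{DE1,DE2}. First, $\max_i|u^n_i|$ is bounded in every
$L^p$, $p<\infty$, uniformly in $n$. Second, each moment of $\nu_n$ converges
to that of $\sigma$ in every such $L^p$. Theorem 1(iii) then gives, for every
polynomial $\phi$,
\begin{equation}\label{var}
\operatorname{Var}\sum_i\phi(u^n_i)\le\frac1\theta\,\E\int(\phi')^2d\nu_n=O(1).
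\end{equation}

The polynomials $V_k(2\cos\varphi)=\sin((k+1)\varphi)/\sin\varphi$ are
orthonormal for $\sigma$, and $\tau_k'=\frac k2V_{k-1}$. Put
$\omega=\omega(s,\zeta)=\frac12(\zeta+\sqrt{\zeta^2-4s})$, so that
$\zeta=\omega+s/\omega$. For large $\zeta$ we have
\begin{equation}\label{cau}
s\int\frac{V_{k-1}(u)}{\zeta-\sqrt s\,u}\,\sigma(du)=s^{(k+1)/2}\,\omega^{-k}.
\end{equation}

The first lemma is the usual one-level computation (compare \cite{Is}).

\begin{lem}
$LY^n_k+\frac k2Y^n_k\to0$ in $L^1(\mu)$ as $n\to\infty$.
\end{lem}

\begin{proof}
For $\phi=\tau_k$ we have
$$LY^n_k=\frac n2\iint\frac{\phi'(u)-\phi'(v)}{u-v}\,d\nu_n\,d\nu_n
-\frac n2\int u\phi'\,d\nu_n+\frac{1-\theta}{2\theta}\int\phi''\,d\nu_n .$$
This has mean zero. Subtract the mean and expand around $\E\nu_n$. By
\eqref{var}, the quadratic term and the last term contribute $O(1/n)$ in $L^1$.
Since the moments of $\E\nu_n$ converge to those of $\sigma$, we get
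$LY^n_k=n\int K\,d(\nu_n-\E\nu_n)+o(1)$ in $L^1$, where
$$K(u)=\int\frac{\phi'(u)-\phi'(v)}{u-v}\,\sigma(dv)-\frac u2\phi'(u)
=\frac k2V_{k-2}-\frac k4(V_k+V_{k-2})=-\frac k2\tau_k .\qedhere$$
\end{proof}

\begin{lem}
Let $n=\lfloor sN\rfloor$ and $m=\lfloor s'N\rfloor$ with $0<s'\le s$. Then
$$\Gamma(Y^n_k,Y^m_l)\longrightarrow\delta_{kl}\,\frac{k^2}{2\beta}
\Bigl(\frac{s'}s\Bigr)^{k/2}\qquad\text{in }L^1(\mu).$$
\end{lem}

\begin{proof}
Put $h^m_j=V_{l-1}(u^m_j)$ and $h^{r+1}=M^rh^r$ for $r\ge m$. Then
\begin{equation}\label{gam}
\Gamma(Y^n_k,Y^m_l)=\frac{kl}{4\theta\sqrt{nm}}\sum_iV_{k-1}(u^n_i)\,h^n_i .
\end{equation}
The row sums of $M^r$ are at most $1$, so $\max_j|h^r_j|\le\max_j|h^m_j|$. By
Lemma 2, $(x^r,h^r)$ is independent of $(a^r,w^r)$.

Write $\hat x=x/\sqrt{\theta N}$, and consider the formal series in $\zeta^{-1}$
$$\Phi_r=\frac1N\sum_j\frac{h^r_j}{\zeta-\hat x^r_j},\qquad
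\hat S_r=\zeta-\frac{a^r}{\sqrt{\theta N}}
-\frac1N\sum_j\frac{w^r_j/\theta}{\zeta-\hat x^r_j}.$$
Identity \eqref{res} gives the exact recursion
$$\Phi_{r+1}-\Phi_r=\frac1{N\hat S_r}\cdot\frac1N\sum_j
\frac{(w^r_j/\theta)\,h^r_j}{(\zeta-\hat x^r_j)^2}.$$
Each coefficient of these normalized sums is bounded in every $L^p$, uniformly
in $N$ and $r$. The variables $w^r_j/\theta$ are independent with mean $1$, so
replacing them by $1$ changes each coefficient by $O(N^{-1/2})$ in $L^2$. By
\eqref{cau} with $k=1$, each coefficient of $\hat S_r-\omega(r/N,\zeta)$ tends
to $0$ in $L^2$, uniformly for $m\le r<N$. Therefore
$$\Phi_{r+1}-\Phi_r=-\frac1N\Bigl(\frac{\partial_\zeta\Phi_r}{\omega(r/N,\zeta)}
+\varepsilon_r\Bigr),$$
where each coefficient of $\varepsilon_r$ tends to $0$ in $L^1$, uniformly in
$r$.

The coefficients of $1/\omega=\zeta^{-1}+\cdots$ are polynomials in $s$. The
coefficient of $\zeta^{-p}$ in $\omega^{-1}\partial_\zeta\Phi_r$ involves only
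the coefficients of $\zeta^{-1},\dots,\zeta^{-p+2}$ in $\Phi_r$. By induction on
$p$, using Riemann sums, each coefficient of $\Phi_r-\Phi(r/N,\zeta)$ tends to
$0$ in $L^1$, uniformly in $r$. Here $\Phi$ is the unique formal solution of
$$\partial_s\Phi+\omega^{-1}\partial_\zeta\Phi=0,\qquad
\Phi(s',\zeta)=(s')^{(l+1)/2}\,\omega(s',\zeta)^{-l},$$
the initial value being given by \eqref{cau}. The function $\omega$ solves the
same equation, so $\Phi=(s')^{(l+1)/2}\omega^{-l}$ for all $s\ge s'$. Comparing
with \eqref{cau} and using orthonormality, we find
$$\frac1N\sum_iV_{k-1}(u^n_i)\,h^n_i\longrightarrow
\delta_{kl}\;s\,(s'/s)^{(l+1)/2}.$$
Together with \eqref{gam}, this proves the lemma.
\end{proof}

To conclude, let $Y=Y^{\lfloor sN\rfloor}_k$. Since $Y\in\cA$, the process
$\mathcal M^Y$ defined by $d\mathcal M^Y=dY(X(t))-LY(X(t))\,dt$ is a continuous
martingale. For two such functions,
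$d\langle\mathcal M^Y,\mathcal M^{Y'}\rangle=\Gamma(Y,Y')(X(t))\,dt$. Fix
$t_0<t$. By Lemma 6 and stationarity,
$$Y(X(t))=e^{-k(t-t_0)/2}\,Y(X(t_0))
+\int_{t_0}^te^{-k(t-v)/2}\,d\mathcal M^Y(v)+o(1)$$
in $L^1$. By Lemma 7 and stationarity, the brackets of these stochastic
integrals converge in $L^1$ to deterministic limits. The central limit theorem
for continuous martingales shows that any finite family of them converges to a
centred Gaussian vector with covariances
$$\delta_{kl}\,\frac{k^2}{2\beta}\Bigl(\frac{s'}s\Bigr)^{k/2}
\int_{t_0}^{\min(t,t')}e^{-k(t+t'-2v)/2}\,dv .$$
By \eqref{var}, the term containing $Y(X(t_0))$ tends to $0$ in $L^2$ as
$t_0\to-\infty$, uniformly in $N$. In that limit the integral above tends to
$k^{-1}e^{-k|t-t'|/2}$, and Theorem 3 follows.\qed

\begin{thebibliography}{99}
\bibitem{ANvM} Adler, M., Nordenstam, E., van Moerbeke, P.: Consecutive minors
for Dyson's Brownian motions. Stochastic Process. Appl. {\bf 124}, 2023--2051
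(2014)
\bibitem{An} Anderson, G.W.: A short proof of Selberg's generalized beta
formula. Forum Math. {\bf 3}, 415--417 (1991)
\bibitem{BGL} Bakry, D., Gentil, I., Ledoux, M.: {\em Analysis and Geometry of
Markov Diffusion Operators}. Springer, 2014
\bibitem{Bo} Borodin, A.: CLT for spectra of submatrices of Wigner random
matrices, II: stochastic evolution. MSRI Publ. {\bf 65}, 57--69 (2014)
\bibitem{BG} Borodin, A., Gorin, V.: General $\beta$-Jacobi corners process and
the Gaussian free field. Comm. Pure Appl. Math. {\bf 68}, 1774--1844 (2015)
\bibitem{CL} C\'epa, E., L\'epingle, D.: Diffusing particles with electrostatic
repulsion. Probab. Theory Related Fields {\bf 107}, 429--449 (1997)
\bibitem{DE1} Dumitriu, I., Edelman, A.: Matrix models for beta ensembles.
J. Math. Phys. {\bf 43}, 5830--5847 (2002)
\bibitem{DE2} Dumitriu, I., Edelman, A.: Global spectrum fluctuations for the
$\beta$-Hermite and $\beta$-Laguerre ensembles via matrix models. J. Math.
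Phys. {\bf 47}, 063302 (2006)
\bibitem{Dy} Dyson, F.J.: A Brownian-motion model for the eigenvalues of a
random matrix. J. Math. Phys. {\bf 3}, 1191--1198 (1962)
\bibitem{FF} Ferrari, P.L., Frings, R.: On the partial connection between
random matrices and interacting particle systems. J. Stat. Phys. {\bf 141},
613--637 (2010)
\bibitem{FR} Forrester, P.J., Rains, E.M.: Interpretations of some parameter
dependent generalizations of classical matrix ensembles. Probab. Theory Related
Fields {\bf 131}, 1--61 (2005)
\bibitem{FOT} Fukushima, M., Oshima, Y., Takeda, M.: {\em Dirichlet Forms and
Symmetric Markov Processes} (Second Edition). de Gruyter, 2011
\bibitem{GK} Gorin, V., Kleptsyn, V.: Universal objects of the infinite beta
random matrix theory. J. Eur. Math. Soc. {\bf 26} (2024)
\bibitem{GS} Gorin, V., Shkolnikov, M.: Multilevel Dyson Brownian motions via
Jack polynomials. Probab. Theory Related Fields {\bf 163}, 413--463 (2015)
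\bibitem{Is} Israelsson, S.: Asymptotic fluctuations of a particle system with
singular interaction. Stochastic Process. Appl. {\bf 93}, 25--56 (2001)
\bibitem{Ne} Neretin, Yu.A.: Rayleigh triangles and non-matrix interpolation of
matrix beta integrals. Sb. Math. {\bf 194}, 515--540 (2003)
\bibitem{RS} Ramanan, K., Shkolnikov, M.: Intertwinings of $\beta$-Dyson
Brownian motions of different dimensions. Ann. Inst. Henri Poincar\'e Probab.
Stat. {\bf 54}, 1152--1163 (2018)
\bibitem{Wa} Warren, J.: Dyson's Brownian motions, intertwining and
interlacing. Electron. J. Probab. {\bf 12}, 573--590 (2007)
\end{thebibliography}
\end{document}
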